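# The Bohl–Bohr–Kadets theorem for linear equations with almost periodic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Lu=u'-\sum_k B_k(t)u(t-r_k)$, with almost periodic (ap) $n\times n$ matrices $B_k$ and delays $r_k\ge 0$, act on functions with values in $X^n$, where $X$ is a Banach space. We determine all pairs $L,X$ such that, for every ap $f$, the equation $Lu=f$ has an ap solution as soon as it has a bounded one. For $X=\mathbb C$ the condition is that no homogeneous equation in the hull has a bounded solution $y\ne0$ which is arbitrarily small on relatively dense sets. The same condition is necessary and sufficient for parabolic equations. For general $X$ one must add $c_0\not\subset X$, unless the hull has no bounded solution $y\neq 0$ at all. This contains the theorem of Favard and the theorem of Kadets, together with a converse. Favard's separation condition turns out to be necessary for scalar equations and for Hill's equation, but not for general $2\times2$ systems.

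**Contents**

§0. Introduction
§1. Notation, Definitions and Preliminaries
§2. Regular points and syndetically null solutions
§3. Existence of continuous solutions
§4. Equations without continuous solutions
§5. Banach space valued solutions and the space $c_0$
§6. Almost periodic equations and mean classes
§7. Comparison with Favard's condition
§8. Open questions
References

## §0. Introduction

The aim of this paper is to find all linear differential-difference systems with almost periodic (ap) coefficients for which a bounded solution guarantees an ap solution. Let $X\neq\{0\}$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, and consider

$$Lu(t):=u'(t)-\sum_k B_k(t)\,u(t-r_k)=f(t),\qquad t\in\mathbb R. \tag{0.1}$$

Here the sum is finite, the $B_k$ are ap $n\times n$ matrices, $r_k\ge0$, and $u,f:\mathbb R\to X^n$. We say that $L$ has the *Bohl–Bohr property* over $X$ if

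**(BB)** for each ap $f$ for which (0.1) has a bounded solution, it has an ap solution.

We first recall how this question developed.

For $L=d/dt$ and $X=\mathbb C$, (BB) is the theorem of Bohl [4] and Bohr on bounded primitives. Bohr and Neugebauer [5] extended it to ordinary systems with constant coefficients. Kadets [12] showed that $d/dt$ has (BB) over $X$ exactly when $X$ contains no copy of $c_0$. Building on Loomis [14], Basit and Günzler [1], [2, §§6, 9, 10] treated $X$-valued differential-difference systems with constant coefficients, for right sides in their mean classes. Their method rests on countable spectra, and it needs $L$ to commute with translations.

For variable coefficients the basic result is due to Favard [9] (1928). Let $H(L)$ be the hull of $L$, the set of operators whose coefficients are uniform limits of simultaneous translates of the $B_k$. For ordinary systems and $X=\mathbb K$, Favard proved (BB) under the separation condition

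**(S)** if $y\ne0$ is a bounded $\mathbb K^n$-valued solution of $\tilde Ly=0$ with $\tilde L\in H(L)$, then for some $\varepsilon>0$ the set $\{t:|y(t)|\le\varepsilon\}$ is *empty*.

Zhikov and Levitan [20] and Johnson [11] gave scalar equations without (BB). Ortega and Tarallo [16] unified these examples in a theorem for certain systems with homoclinic solutions. Without (S), a weaker kind of recurrent solution still exists for a residual set of equations in the hull; see [13], [20] and Campos and Tarallo [6]. To our knowledge it has remained open whether (S) is necessary for (BB), and no necessary and sufficient condition was known.

The exact condition is obtained by changing the last word of (S):

**(S$_*$)** if $y\ne0$ is a bounded $\mathbb K^n$-valued solution of $\tilde Ly=0$ with $\tilde L\in H(L)$, then for some $\varepsilon>0$ the set $\{t:|y(t)|\le\varepsilon\}$ is *not relatively dense*.

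With delays, smallness at a point is replaced by smallness on an interval (Definition 1.2).

**Main Theorem.** *The operator (0.1) has (BB) over $X$ if and only if both of the following hold:*

*(i) $L$ satisfies (S$_*$);*

*(ii) $c_0\not\subset X$, or no $\tilde L\in H(L)$ has a bounded $\mathbb K^n$-valued solution $y\ne0$ of $\tilde Ly=0$.*

*For equations $u'=Au+\sum_kB_k(t)u(t-r_k)+f$ in a Banach space, where $A$ generates a compact semigroup and the $B_k$ are ap operator functions, (BB) is equivalent to (S$_*$).*

The two ways in which (BB) can fail have a common cause. For (0.1), it fails exactly when $\|Lu_j\|_\infty\to0$ for some sequence of ap functions $u_j$ equivalent to the unit basis of $c_0$ (Corollary 6.3). So Kadets' obstruction is the only one, also for variable coefficients and scalar values.

The sections are arranged as follows.

In §1 we pass to a minimal flow. Up to §5 only minimality is used, so those results also apply to recurrent coefficients.

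In §2 we study solutions at generic points of the flow. For ordinary systems it is known that separation holds there (see Tarallo [19]). The solutions excluded by (S$_*$) are those syndetically proximal to $0$ in the sense of Clay [7].

In §3 we prove that (S$_*$) is sufficient. The first step, the construction of an almost automorphic extension, is known for ordinary systems [6]. We give a short proof in our setting.

In §4 we prove that (S$_*$) is necessary, by adding up approximate solutions carried by thin flow tubes.

In §5 we treat general $X$. We adapt Kadets' finite sums argument [12] to the case where the sums are twisted by an isometry.

In §6 we deduce the Main Theorem and extend it to right sides in the mean class $\mathcal MAP$ of [2].

In §7 we compare (S) with (S$_*$). Neutral equations and general noncompact evolution equations are not covered; see §8.

## §1. Notation, Definitions and Preliminaries

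For a function $u$ on $\mathbb R$ put $u_s:=u(\cdot+s)$. Convergence of functions on $\mathbb R$ means locally uniform convergence, unless the norm $\|\cdot\|_\infty$ is mentioned. The spaces $X^n$ carry the maximum norm. The notation $c_0\subset X$ means that $X$ has a subspace isomorphic to $c_0$.

Let $\Omega$ be a compact metric space with a continuous flow $(\omega,t)\mapsto\omega t$ which is *minimal*, that is, every orbit is dense. Then $\{t:\omega t\in W\}$ is relatively dense for each $\omega$ and each nonempty open $W$. Either $\Omega$ is a single orbit, or all maps $t\mapsto \omega t$ are injective. In the second case we call $\Omega$ *aperiodic*. For a function $U$ on $\Omega$ put $U^\omega(t):=U(\omega t)$.

Let $A$ generate a $C_0$-semigroup $T$ on a Banach space $Y$. For $u,g\in C(\mathbb R,Y)$ we write $Du=g$ if

$$u(t)=T(t-s)u(s)+\int_s^tT(t-\tau)g(\tau)\,d\tau\qquad(s\le t). \tag{1.1}$$

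Equivalently, for each $t$ the function $\tau\mapsto T(t-\tau)u(\tau)$, $\tau\le t$, has the derivative $T(t-\tau)g(\tau)$. Given finitely many $B_k\in C(\Omega,L(Y))$ and $r_k\ge0$, put

$$L_\omega u(t):=Du(t)-\sum_kB_k(\omega t)u(t-r_k). \tag{1.2}$$

For $s\in\mathbb R$ and scalar $\chi\in C^1$ one has

$$L_{\omega s}u_s=(L_\omega u)_s,\qquad D(\chi u)=\chi Du+\chi'u. \tag{1.3}$$

The relation $L_\omega u=f$ is preserved under limits in $(\omega,u,f)$. For $U,F\in C(\Omega,Y)$ we write $LU=F$ if $L_\omega U^\omega=F^\omega$ for one, hence for every, $\omega$.

We consider two types of equations.

*Compact type:* $T(t)$ is compact for all $t>0$. This includes the case $\dim Y<\infty$. It also includes $\partial_tu=\Delta u+b(t,x)u+f$ on a bounded domain, with Dirichlet conditions and $Y=L^2$.

*Matrix type over $X$:* $Y=X^n$, $A=0$, and the $B_k$ are scalar matrices. The same system with $X=\mathbb K$ is of compact type. We call it the *scalar system*.

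For compact type, $\mathcal B_\omega$ denotes the space of bounded solutions of $L_\omega y=0$ with the norm $\|\cdot\|_\infty$, and $K_\omega$ denotes its closed unit ball. For matrix type, $\mathcal B_\omega$ always refers to the scalar system.

**Definition 1.1.** $L$ has *(BB) on $\Omega$* if the following holds. Whenever $F\in C(\Omega,Y)$ and $L_\omega u=F^\omega$ has a bounded solution for some $\omega$, there is $U\in C(\Omega,Y)$ with $LU=F$.

**Definition 1.2.** Put
$$N(y,\varepsilon,l):=\{s\in\mathbb R:\ \|y(s+t)\|\le\varepsilon\text{ for }|t|\le l\}.$$
We call $y$ *syndetically null* if $N(y,\varepsilon,l)$ is relatively dense for all $\varepsilon,l>0$. The two conditions on $L$ are:

(S) for no $\omega$ is there a nonzero $y\in\mathcal B_\omega$ with all the sets $N(y,\varepsilon,l)$ nonempty;

(S$_*$) for no $\omega$ is there a nonzero syndetically null $y\in\mathcal B_\omega$.

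All the sets $N(y,\varepsilon,l)$ are nonempty exactly when $0$ is a limit of translates of $y$. Clearly (S) implies (S$_*$). For ordinary systems $|y(s+t)|\le e^{C|t|}|y(s)|$, so Definition 1.2 agrees with §0.

*From here to the end of §4, $L$ is of compact type.*

**Lemma 1.3.** *(i) Let $a<a'<b$. The functions with $\|u\|,\|Du\|\le C$ on $[a,b]$ form a relatively compact subset of $C([a',b],Y)$.*

*(ii) If $\omega_j\to\omega$, $L_{\omega_j}u_j\to f$ and $\sup_j\|u_j\|_\infty<\infty$, then a subsequence of $(u_j)$ converges to a solution of $L_\omega u=f$.*

*Proof.* By (1.1), $u(t)=T(\eta)u(t-\eta)+O(\eta)$ for $t\in[a',b]$ and small $\eta>0$. So all values $u(t)$ lie in one totally bounded set. Then $u(t+h)-u(t)=(T(h)-I)u(t)+O(h)$ gives equicontinuity. This proves (i), and (ii) follows by a diagonal argument. ¶

For a bounded solution $u$ of $L_\omega u=F^\omega$, let $H(\omega,u)$ be the closure of $\{(\omega t,u_t):t\in\mathbb R\}$ in $\Omega\times C(\mathbb R,Y)$. By Lemma 1.3 this set is compact and invariant. By minimality its *fibre* $\{z:(\omega',z)\in H(\omega,u)\}$ over any $\omega'$ is nonempty. The fibre consists of solutions of $L_{\omega'}z=F^{\omega'}$ with $\|z\|_\infty\le\|u\|_\infty$.

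The next lemma is standard (compare Mallet-Paret [15]).

**Lemma 1.4.** *Every $\mathcal B_\omega$ is finite dimensional.*

*Proof.* Put $p_s(y):=\sup_{t\le s}e^{t-s}\|y(t)\|$. Let $P$ be the set of all $y\in\bigcup_\omega\mathcal B_\omega$ with $p_0(y)\le1$. By Gronwall's inequality, $P$ is uniformly bounded on every compact interval.

Choose $l>1$ such that $e^{t-l}\|y(t)\|\le1/4$ for all $t\le1$ and $y\in P$. By Lemma 1.3(i), $P$ is relatively compact in $C([1,l],Y)$. So $P$ is a union of a finite number $M$ of sets of $p_l$-diameter $\le1/2$.

By linearity and (1.3), every subset of $\mathcal B_\omega$ of $p_s$-diameter $\le\varepsilon$ is then a union of $M$ sets of $p_{s+l}$-diameter $\le\varepsilon/2$. Now $K_\omega$ has $p_s$-diameter $\le2$ for every $s$. Hence, for all $s$ and $j$, it is a union of $M^j$ sets of $p_s$-diameter $\le2^{1-j}$.

On a subspace of $\mathcal B_\omega$ of finite real dimension $d$, the seminorm $p_s$ is a norm for large $s$. Comparing volumes and letting $j\to\infty$ gives $2^d\le M$. ¶

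## §2. Regular points and syndetically null solutions

By Lemma 1.3 the set $\{(\omega,y):y\in K_\omega\}$ is compact in $\Omega\times C(\mathbb R,Y)$. So $\omega\mapsto K_\omega$ is an upper semicontinuous map into the compact subsets of a compact metric space. By Fort's theorem [10], such a map is continuous at the points of a dense $G_\delta$ set.

We call the points of continuity *regular* and denote their set by $\Omega_0$. Translation by $s$ is a homeomorphism carrying $K_\omega$ onto $K_{\omega s}$. Therefore $\Omega_0$ is invariant under the flow.

**Lemma 2.1.** *Let $\omega\in\Omega_0$.*

*(i) If $\omega t_j\to\omega$, then along a subsequence $y_{t_j}\to Ry$ for all $y\in\mathcal B_\omega$, where $R$ is a linear isometry of $\mathcal B_\omega$ onto itself.*

*(ii) If $y\in\mathcal B_\omega$ and $0$ is a limit of translates of $y$, then $y=0$.*

*Proof.* (i) Apply Lemma 1.3 to a basis of $\mathcal B_\omega$. This gives a subsequence and a linear $R$ with $RK_\omega\subset K_\omega$.

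Let $z\in K_\omega$. Since $\omega$ is regular, $z$ is a limit of elements of $K_{\omega t_j}$. These have the form $(y^j)_{t_j}$ with $y^j\in K_\omega$. By Lemma 1.4 we may assume $\|y^j-y\|_\infty\to0$ for some $y\in K_\omega$, and then $z=Ry$. Thus $RK_\omega=K_\omega$. In finite dimension this makes $R$ a bijective isometry.

(ii) The set $H(\omega,y)$ contains a point $(\omega',0)$. By minimality it contains $(\omega,0)$. So there are $t_j$ with $\omega t_j\to\omega$ and $y_{t_j}\to0$, and (i) gives $y=0$. ¶

**Proposition 2.2.** *For $y\in\mathcal B_{\omega_0}$ the following statements are equivalent:*

*(a) $y$ is syndetically null;*

*(b) the fibre of $H(\omega_0,y)$ over some $\omega\in\Omega$ is $\{0\}$;*

*(c) the fibre of $H(\omega_0,y)$ over every $\omega\in\Omega_0$ is $\{0\}$.*

*Proof.* (c)⇒(b) is clear.

(b)⇒(a): Fix $\varepsilon,l>0$. By compactness, $\omega$ has a neighbourhood $W$ such that $\|z(t)\|\le\varepsilon$ for $|t|\le l$ whenever $(\omega',z)\in H(\omega_0,y)$ and $\omega'\in W$. So $N(y,\varepsilon,l)$ contains the relatively dense set $\{s:\omega_0s\in W\}$.

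(a)⇒(c): If $N(y,\varepsilon,l)$ meets every closed interval of some fixed length, the same holds for $N(z,\varepsilon,l)$, for every limit $z$ of translates of $y$. So $0$ is a limit of translates of each such $z$. If $z$ lies over a regular point, Lemma 2.1(ii) gives $z=0$. ¶

If $\Omega$ is a single orbit, then $\Omega_0=\Omega$, and (S) holds by Lemma 2.1(ii).

## §3. Existence of continuous solutions

**Theorem 3.1.** *Let $L$ be of compact type and satisfy (S$_*$). Let $F\in C(\Omega,Y)$, and suppose that $L_\omega u=F^\omega$ has, for some $\omega$, a solution with $\|u\|_\infty\le c$. Then there is $U\in C(\Omega,Y)$ with $LU=F$ and $\|U\|_\infty\le c$.*

*Proof.* Fix $\omega_*\in\Omega_0$. Let $Q$ be the set of solutions of $L_{\omega_*}u=F^{\omega_*}$ with $\|u\|_\infty\le c$. It is nonempty, because it contains a fibre of the orbit closure of the given solution. It is a compact convex subset of a translate of the finite dimensional space $\mathcal B_{\omega_*}$. Let $u^*$ be the centroid of $Q$ in its real affine hull.

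Suppose $\omega_*t_j\to\omega_*$. By Lemmas 1.3 and 2.1, along a subsequence $u_{t_j}\to\Theta u$ for all $u\in Q$, where $\Theta:Q\to Q$ is an affine isometry. An isometry of a compact metric space into itself is onto. So $\Theta Q=Q$, and hence $\Theta u^*=u^*$. This shows that the fibre of $H:=H(\omega_*,u^*)$ over $\omega_*$ is $\{u^*\}$.

Let $(\omega,u),(\omega,v)\in H$, and put $y:=u-v\in\mathcal B_\omega$. If $\omega s_j\to\omega_*$, then both $u_{s_j}$ and $v_{s_j}$ tend to $u^*$, so $y_{s_j}\to0$. By Proposition 2.2, $y$ is syndetically null. By (S$_*$), $y=0$.

Thus every fibre of the compact set $H$ is a single function, which therefore depends continuously on $\omega$. Let $U(\omega)$ be its value at $0$. By invariance of $H$ this function is $U^\omega$. So $LU=F$ and $\|U\|_\infty\le c$. ¶

## §4. Equations without continuous solutions

We first turn a bounded solution into an approximate solution on $\Omega$ which is carried by a thin tube.

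**Lemma 4.1.** *Let $\Omega$ be aperiodic, and let $y\in\mathcal B_{\omega_0}$ satisfy $\|y\|_\infty\le1$ and $\|y(0)\|>1/2$. Let $O$ be an orbit, $G\supset O$ an open set and $\eta>0$. Then there are $U,F\in C(\Omega,Y)$ and $p,q\in O$ such that*

*(i) $LU=F$, $\ \|U\|_\infty\le1$, $\ \|F\|_\infty\le\eta$;*

*(ii) $\operatorname{supp}U\subset G$;*

*(iii) $\|U(\omega)\|\le\sup\{\|y(s)\|:\operatorname{dist}(\omega_0s,\omega)\le\eta\}$ for all $\omega$, where $\sup\emptyset=0$;*

*(iv) $\operatorname{dist}(p,q)\le\eta$, $\ \|U(p)\|\ge1/2$, $\ U(q)=0$.*

*Proof.* Take $\chi\in C^1(\mathbb R,[0,1])$ with compact support and $\chi(0)=1$, and put $w:=\chi y$. By (1.3),

$$L_{\omega_0}w(t)=\chi'(t)y(t)+\sum_k\big(\chi(t)-\chi(t-r_k)\big)B_k(\omega_0t)y(t-r_k).$$

Choosing $\|\chi'\|_\infty$ small, we get $\|L_{\omega_0}w\|_\infty\le\eta/2$.

The functions $w$ and $g_\omega:=L_\omega w$, $\omega\in\Omega$, are supported in a fixed interval $[-l,l]$, and $g_\omega(t)$ is continuous in $(\omega,t)$. So $\omega_0$ has an open neighbourhood $W_0$ with

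$$\|g_\omega\|_\infty\le\eta,\qquad\operatorname{dist}(\omega s,\omega_0s)\le\eta\qquad(\omega\in W_0,\ |s|\le l). \tag{4.1}$$

Choose $p\in O\cap W_0$, and choose $q=p\tau$ with $|\tau|>l$ and $\operatorname{dist}(p,q)\le\eta$. Choose $0<\delta\le l$ such that
$$\|w(s)-y(0)\|\le\|y(0)\|-\tfrac12\qquad(|s|\le\delta).$$
The map $s\mapsto ps$ is injective. Hence $p$ has a closed neighbourhood $W\subset W_0$ with

$$W[-l,l]\subset G\setminus\{q\},\qquad ps\notin W\ \text{ for }\delta\le|s|\le3l. \tag{4.2}$$

Here $W[-l,l]:=\{\omega s:\omega\in W,\ |s|\le l\}$.

Take a continuous $\rho_0\ge0$ supported in $W$ with $\rho_0(p)>0$, and put

$$\kappa(\omega):=\int_{-2l}^{2l}\rho_0(\omega s)\,ds,\qquad\rho:=\frac{\rho_0}{\max(\kappa,\kappa(p))}.$$

For $|s|\le l$ one has $\kappa(\omega s)\ge\int_{-l}^l\rho_0(\omega\sigma)\,d\sigma$. By (4.2), $\kappa(ps)=\kappa(p)$ for $|s|\le\delta$. Consequently

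$$\int_{-l}^l\rho(\omega s)\,ds\le1\ \text{ for all }\omega,\qquad\int_{-l}^l\rho(ps)\,ds=\int_{-\delta}^{\delta}\rho(ps)\,ds=1. \tag{4.3}$$

Now define

$$U(\omega):=\int\rho(\omega(-s))\,w(s)\,ds,\qquad F(\omega):=\int\rho(\omega(-s))\,g_{\omega(-s)}(s)\,ds.$$

Then
$$U^\omega(t)=\int\rho(\omega\sigma)\,w(t-\sigma)\,d\sigma,\qquad F^\omega(t)=\int\rho(\omega\sigma)\,g_{\omega\sigma}(t-\sigma)\,d\sigma.$$
By (1.3), $L_\omega w_{-\sigma}=(g_{\omega\sigma})_{-\sigma}$. Integrating in $\sigma$ gives $LU=F$.

The bounds in (i) and (iii) follow from (4.1) and (4.3). Since $\operatorname{supp}U\subset W[-l,l]$, (4.2) gives (ii) and $U(q)=0$. Finally, by (4.3), $U(p)$ is an average of values $w(s)$ with $|s|\le\delta$. So $\|U(p)\|\ge1/2$. ¶

**Theorem 4.2.** *Let $L$ be of compact type, and suppose that (S$_*$) fails. Then there is $F\in C(\Omega,Y)$ such that $L_\omega u=F^\omega$ has a bounded solution for every $\omega$, while $LV=F$ has no solution $V\in C(\Omega,Y)$.*

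*Proof.* By the last remark of §2, $\Omega$ is aperiodic. Let $0\neq y\in\mathcal B_{\omega_0}$ be syndetically null. After translating and scaling, $\|y\|_\infty\le1$ and $\|y(0)\|>1/2$.

Let $E_j$ be the closure of $\{\omega_0s:\|y(s)\|\ge2^{-j}\}$. By Proposition 2.2(c), $E_j$ does not meet $\Omega_0$. Fix $\omega_*\in\Omega_0$, and let $O\subset\Omega_0$ be its orbit.

For $j=1,2,\dots$ apply Lemma 4.1 with $G=\Omega\setminus E_j$ and a number $\eta_j\le2^{-j}$, obtaining $U_j,F_j,p_j,q_j$. For $i<j$, the compact set $\operatorname{supp}U_i$ has positive distance from $E_i$, and the points $p_i,q_i$ have positive distance from $E_j$. So by Lemma 4.1(iii),(iv) we can take $\eta_j$ so small that, for all $i<j$,

(a) $\|U_j(\omega)\|\le2^{-i}$ for $\omega\in\operatorname{supp}U_i$;

(b) $\|U_j(p_i)\|\le2^{-j}$ and $\|U_j(q_i)\|\le2^{-j}$;

(c) $\|U_i(p_j)-U_i(q_j)\|\le2^{-j}$.

Fix $\omega$, and let $j_1<j_2<\cdots$ be the indices with $U_j(\omega)\ne0$. By (a), $\|U_{j_{m+1}}(\omega)\|\le2^{-j_m}$. Hence

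$$\sum_j\|U_j(\omega)\|\le2\qquad(\omega\in\Omega). \tag{4.4}$$

For $\sigma\in\ell^\infty$ put $U_\sigma:=\sum_j\sigma_jU_j$ and $F_\sigma:=\sum_j\sigma_jF_j$. The first series converges pointwise, with uniformly bounded partial sums. The second converges uniformly, so $F_\sigma\in C(\Omega,Y)$. By Lemma 1.3, $U_\sigma^\omega$ is a bounded solution of $L_\omega u=F_\sigma^\omega$ for every $\omega$.

By (b), (c) and Lemma 4.1(iv),

$$\|U_\sigma(p_j)-U_\sigma(q_j)\|\ge\tfrac12|\sigma_j|-(j+1)2^{-j}\|\sigma\|_\infty .$$

Moreover $p_j,q_j\in O$ and $\operatorname{dist}(p_j,q_j)\to0$. Therefore

$$\text{if } U_\sigma \text{ agrees on } O \text{ with a continuous function on }\Omega,\text{ then }\sigma\in c_0. \tag{4.5}$$

Let $d:=\dim\mathcal B_{\omega_*}$, and let $\sigma^0,\dots,\sigma^d\in\ell^\infty$ be linearly independent modulo $c_0$. Suppose that each equation $LV=F_{\sigma^i}$ had a continuous solution $V_i$. The $d+1$ functions $(U_{\sigma^i}-V_i)^{\omega_*}$ lie in $\mathcal B_{\omega_*}$, so they are linearly dependent. Then a nontrivial linear combination $\sigma$ of the $\sigma^i$ satisfies the hypothesis of (4.5), although $\sigma\notin c_0$. So one of the $F_{\sigma^i}$ has the required properties. ¶

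Theorems 3.1 and 4.2 together say that an equation of compact type has (BB) on $\Omega$ if and only if it satisfies (S$_*$).

## §5. Banach space valued solutions and the space $c_0$

In this section $L$ is of matrix type. It then acts on $Z^n$-valued functions for every Banach space $Z$. Functionals $z^*\in Z^*$ are applied coordinatewise, and they commute with $L_\omega$.

Let $y^1,\dots,y^d$ be a basis of $\mathcal B_\omega$. Write $\mathcal B_\omega\otimes Z$ for the space of functions $\sum_iy^iz_i$, $z_i\in Z$, with the norm $\|\cdot\|_\infty$. It is isomorphic to $Z^d$. Since
$$\|\zeta\|_\infty=\sup_{\|z^*\|\le1}\|z^*\zeta\|_\infty,$$
every linear map on $\mathcal B_\omega$ acts on $\mathcal B_\omega\otimes Z$ without increase of norm. In particular, bijective isometries remain isometries.

Choose finite linear combinations $\lambda_i$ of evaluations of coordinates at points such that $\lambda_i(y^k)=\delta_{ik}$. For any $z:\mathbb R\to Z^n$ put

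$$\pi_\omega z:=\sum_iy^i\lambda_i(z)\in\mathcal B_\omega\otimes Z.$$

This is a projection which commutes with every $z^*$ and depends on only finitely many values of $z$.

The space $\mathcal N:=\{U\in C(\Omega,\mathbb K^n):LU=0\}$ embeds in $\mathcal B_\omega$, so it is finite dimensional too. In the same way we obtain a projection $\pi$ of the functions $\Omega\to Z^n$ onto $\mathcal N\otimes Z$.

**Lemma 5.1.** *Let $z_j:\mathbb R\to Z^n$ be uniformly bounded.*

*(i) If $L_\omega z_j\to0$, then $z_j-\pi_\omega z_j\to0$. In particular, the bounded $Z^n$-valued solutions of $L_\omega z=0$ are the elements of $\mathcal B_\omega\otimes Z$.*

*(ii) If $L_\omega z_j\to f$, then $L_\omega u=f$ has a bounded $Z^n$-valued solution.*

*Proof.* (i) Otherwise, along a subsequence, there are $\varepsilon>0$, bounded $s_j$ and $\|z_j^*\|\le1$ such that $w_j:=z_j^*(z_j-\pi_\omega z_j)$ satisfies $|w_j(s_j)|\ge\varepsilon$. By Lemma 1.3, a subsequence of $(w_j)$ converges to some $w\in\mathcal B_\omega$, and $w\neq0$. But $\pi_\omega w_j=0$, so $w=\pi_\omega w=0$, a contradiction.

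(ii) Apply (i) to differences of the $z_j$. It shows that the uniformly bounded sequence $z_j-\pi_\omega z_j$ is locally uniformly Cauchy. Its limit is a solution. ¶

We use the theorem of Bessaga and Pełczyński [3] in the following form. If the finite subsums of $\sum x_j$ are bounded and $x_j\not\to0$, then a subsequence of $(x_j)$ is equivalent to the unit basis of $c_0$.

**Proposition 5.2.** *Let $F\in C(\Omega,X^n)$. Let $V:\Omega\to(X^{**})^n$ be bounded and weak\* continuous, with $L_\omega V^\omega=F^\omega$ for all $\omega$. Let $\omega_*\in\Omega_0$, and assume $c_0\not\subset X$ or $\mathcal B_{\omega_*}=\{0\}$. Then $V$ is norm continuous at $\omega_*$.*

*Proof.* Write $v:=V^{\omega_*}$, $\mathcal B:=\mathcal B_{\omega_*}$ and $\pi_*:=\pi_{\omega_*}$. Put
$$\zeta(s):=\pi_*(v_s-v)\in\mathcal B\otimes X^{**}.$$
There is $C$ with $\|\zeta(s)\|_\infty\le C$ for all $s$. As $\omega_*s\to\omega_*$ one has $L_{\omega_*}(v_s-v)\to0$. So by Lemma 5.1,

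$$v_s-v-\zeta(s)\to0\quad\text{as }\omega_*s\to\omega_*. \tag{5.1}$$

Suppose that $V$ is not norm continuous at $\omega_*$. The orbit of $\omega_*$ is dense and the norm is weak\* lower semicontinuous. Hence there are $\varepsilon>0$ and $t_j$ with $\omega_*t_j\to\omega_*$ and $\|v(t_j)-v(0)\|\ge\varepsilon$.

Put $\zeta_j:=\zeta(t_j)$. By (5.1) we may assume $\|\zeta_j\|_\infty\ge\varepsilon/2$. This is impossible if $\mathcal B=\{0\}$, so from now on $c_0\not\subset X$. By weak\* continuity of $V$, the coordinates of $\zeta_j$ tend to $0$ weak\*.

Define $R_j$ on $\mathcal B$ by $R_jy:=\pi_*(y_{t_j})$. By Lemma 2.1 we may assume that $R_j\to R$, where $R$ is a bijective isometry. For fixed $j$, (5.1) gives

$$\zeta(s+t_j)-\zeta_j-R_j\zeta(s)=\pi_*\big((v_s-v-\zeta(s))_{t_j}\big)\to0\quad\text{as }\omega_*s\to\omega_*. \tag{5.2}$$

We choose inductively a subsequence, again denoted $(t_j)$, and open neighbourhoods $W_j$ of $\omega_*$ such that

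(a) $\|R_j-R\|\le2^{-j}$;

(b) $\|\zeta_{j+1}-\zeta_j\|_\infty\ge\varepsilon/4$;

(c) $\|\zeta(s+t_j)-\zeta_j-R_j\zeta(s)\|_\infty\le2^{-j}$ whenever $\omega_*s\in W_j$;

(d) $\omega_*s\in W_j$ whenever $s$ is a finite sum of $t_k$ with distinct indices $k>j$.

Here (b) is possible by weak\* lower semicontinuity of the norm, and (c) by (5.2). At step $m$, (d) imposes finitely many open conditions on the point $\omega_*t_m$. By the previous steps, $\omega_*$ itself satisfies them, so all sufficiently late terms of the sequence do.

Let $j_1<\dots<j_m$. Put $s_k:=t_{j_k}+\dots+t_{j_m}$ and $s_{m+1}:=0$. By (a), (c) and (d),

$$\|\zeta(s_k)-\zeta_{j_k}-R\zeta(s_{k+1})\|_\infty\le(1+C)2^{-j_k}.$$

Since $R$ is an isometry and $\zeta(0)=0$, it follows that

$$\Big\|\sum_{k=1}^mR^{k-1}\zeta_{j_k}\Big\|_\infty\le2C+1. \tag{5.3}$$

Put $\theta_k:=R^{k-1}(\zeta_{2k}-\zeta_{2k-1})$, and let $J\subset\{1,\dots,m\}$. Apply (5.3) first with $j_k=2k$ for $k\in J$ and $j_k=2k-1$ otherwise. Then apply it with $j_k=2k-1$ for all $k$. Subtracting gives
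$$\Big\|\sum_{k\in J}\theta_k\Big\|_\infty\le4C+2.$$
By (b), $\|\theta_k\|_\infty\ge\varepsilon/4$.

It remains to move the $\theta_k$ into $\mathcal B\otimes X$. Let a bar denote passage to $X^{**}/X$. Since $F$ is $X^n$-valued, $\bar v$ solves the homogeneous equation. So $\bar v\in\mathcal B\otimes(X^{**}/X)$ by Lemma 5.1(i), and $\bar\zeta_j=R_j\bar v-\bar v$. By (a), $\sum_k\|\bar\theta_k\|_\infty<\infty$.

Thus, after an absolutely summable perturbation, the $\theta_k$ lie in $\mathcal B\otimes X\cong X^d$. They still have bounded finite subsums and do not tend to $0$. The same is then true in at least one of the $d$ coordinates. By [3], $c_0\subset X$, a contradiction. ¶

**Theorem 5.3.** *Let $\Omega$ be aperiodic and $L$ of matrix type over $X\neq\{0\}$. Then $L$ has (BB) on $\Omega$ if and only if*

*(i) (S$_*$) holds, and*

*(ii) $c_0\not\subset X$, or $\mathcal B_\omega=\{0\}$ for all $\omega$.*

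*If (i) or (ii) fails, there is a counterexample $F$ with bounded solutions for every $\omega$.*

*Proof. Sufficiency.* Let $F\in C(\Omega,X^n)$ admit a bounded solution $u$ for some $\omega$. Let $x^*\in X^*$. By Theorem 3.1, the scalar equation with right side $x^*F$ has a continuous solution of norm at most $\|x^*\|\,\|u\|_\infty$. Subtracting its image under $\pi$, we obtain the unique continuous solution $V_{x^*}$ with $\pi V_{x^*}=0$.

The map $x^*\mapsto V_{x^*}$ is linear and bounded. So it defines a bounded weak\* continuous function $V:\Omega\to(X^{**})^n$ with $\pi V=0$. Each $V^\omega$ is Lipschitz in norm, and it satisfies the integrated equation when tested with any $x^*$. Hence $L_\omega V^\omega=F^\omega$. By Proposition 5.2, $V$ is norm continuous at every point of $\Omega_0$.

Suppose that $V$ is not norm continuous at some $\omega_0$. Take $\omega_j\to\omega_0$ and $\|x_j^*\|\le1$ such that $w_j:=x_j^*(V^{\omega_j}-V^{\omega_0})$ satisfies $\inf_j|w_j(0)|>0$. One has $L_{\omega_0}w_j\to0$. So a subsequence of $(w_j)$ converges to a nonzero $y\in\mathcal B_{\omega_0}$.

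For each $t$, $|y(t)|$ is at most the norm oscillation of $V$ at the point $\omega_0t$. This oscillation is upper semicontinuous and vanishes on $\Omega_0$. So if $\omega_0s_j\to\omega_*\in\Omega_0$, then $y(s_j+t)\to0$ for every $t$. By Proposition 2.2, $y$ is syndetically null, contrary to (i). Thus $V$ is norm continuous on $\Omega$.

Finally, let $\varphi\in X^{***}$ vanish on $X$. Then $\varphi V\in\mathcal N$ and $\pi(\varphi V)=0$, so $\varphi V=0$. Hence $V$ takes its values in $X^n$.

*Necessity of (i).* Multiply the scalar counterexample of Theorem 4.2 by a vector $x\ne0$. Applying a functional with $x^*(x)=1$ to a continuous solution would give a continuous scalar solution.

*Necessity of (ii).* Suppose that $(e_j)\subset X$ is equivalent to the unit basis of $c_0$ and that some $\mathcal B_{\omega_0}$ is nonzero. Let $(x_j^*)\subset X^*$ be a bounded sequence biorthogonal to $(e_j)$. Apply Lemma 4.1 to the scalar system with $G=\Omega$ and $\eta=2^{-j}$. This gives $U_j,F_j,p_j,q_j$, and by Lemma 4.1(iv) the sequence $(U_j)$ is not equicontinuous.

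Put $F:=\sum_jF_je_j\in C(\Omega,X^n)$. The sums $\sum_{j\le m}U_je_j$ are uniformly bounded. So by Lemma 5.1(ii), $L_\omega u=F^\omega$ has a bounded solution for every $\omega$.

Suppose that $LV=F$ with $V\in C(\Omega,X^n)$. The functions $x_j^*V$ are uniformly bounded and equicontinuous. The functions $U_j-x_j^*V$ form a bounded subset of the finite dimensional space $\mathcal N$, so they are equicontinuous too. Then $(U_j)$ is equicontinuous, a contradiction. ¶

**Remark 5.4.** The assumption $r_k\ge0$ was used only in Lemma 1.4. So Theorems 3.1, 4.2 and 5.3 hold for shifts $r_k$ of both signs whenever the spaces $\mathcal B_\omega$ are finite dimensional.

## §6. Almost periodic equations and mean classes

Given countably many ap functions, there is a compact metrizable abelian group $\Omega$ with a continuous homomorphism $\iota:\mathbb R\to\Omega$ of dense range, such that each of them has the form $U\circ\iota$ with $U$ continuous. We say that $\Omega$ *carries* these functions. Conversely, every such $U\circ\iota$ is ap.

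By adding two rationally independent frequencies we can make $\iota$ injective. The flow $\omega t:=\omega+\iota(t)$ is then minimal and aperiodic. If $\Omega$ carries the coefficients of $L$, then $L=L_0$ and $H(L)=\{L_\omega:\omega\in\Omega\}$. So the conditions of the Main Theorem do not depend on the choice of $\Omega$.

**Lemma 6.1.** *Let $\Omega$ carry the coefficients, and let $F\in C(\Omega,Y)$. If $L_0v=F^0$ has an ap solution $v$, then $LV=F$ has a solution $V\in C(\Omega,Y)$.*

*Proof.* Let $\Omega_1$, with homomorphism $\iota_1$, carry $v$. Let $\Omega'$ be the closure of $\{(\iota(t),\iota_1(t)):t\in\mathbb R\}$ in $\Omega\times\Omega_1$. Let $\Gamma$ be the kernel of the projection of $\Omega'$ onto $\Omega$.

The function $v$ extends to a continuous solution $V'$ on $\Omega'$. The coefficients and $F$ are $\Gamma$-invariant, so each $V'(\cdot+\gamma)$, $\gamma\in\Gamma$, is a solution too. The average of these solutions over Haar measure on $\Gamma$ is a continuous solution on $\Omega'/\Gamma=\Omega$. ¶

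**Proof of the Main Theorem.** Suppose that the stated conditions hold and that $Lu=f$ has a bounded solution, with $f$ ap. Choose an aperiodic $\Omega$ carrying $f$ and the coefficients. Theorem 5.3, or Theorem 3.1 for compact type, gives a continuous solution $U$ on $\Omega$. Then $U^0$ is an ap solution.

Suppose that the conditions fail. Choose an aperiodic $\Omega$ carrying the coefficients, and take $F$ from Theorem 5.3 or Theorem 4.2. Then $f:=F^0$ is ap and $Lu=f$ has a bounded solution. By Lemma 6.1 it has no ap solution. ¶

Following Basit and Günzler [2], let $\mathcal MAP$ be the class of locally integrable $f$ all of whose means $\frac1h\int_0^hf(\cdot+s)\,ds$, $h>0$, are ap. It strictly contains the Stepanoff ap functions. Let $\mathcal D'_{AP}$ be the class of distributions whose convolutions with all test functions are ap.

**Corollary 6.2.** *Let $L$ be as in (0.1).*

*(a) Suppose that conditions (i) and (ii) of the Main Theorem hold, and let $f\in\mathcal MAP$. If $Lu=f$ has a bounded solution in $W^{1,1}_{loc}$, it has an ap solution in $W^{1,1}_{loc}$.*

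*(b) Suppose that (i) or (ii) fails. Then there is an ap $f$ such that $Lu=f$ has bounded solutions, but none of them lies in $\mathcal D'_{AP}$.*

*Proof.* (a) By [2, Proposition 5.1 and Examples 4.7], $f=g+h'$ a.e., where $g,h$ are ap and $h\in W^{1,1}_{loc}$. The substitution $u=v+h$ turns $Lu=f$ into
$$Lv=g+\sum_kB_k\,h(\cdot-r_k).$$
The right side is ap, so the Main Theorem applies.

(b) Take $f$ from the Main Theorem. Every bounded solution is Lipschitz, so it is the uniform limit of its regularizations. If it belonged to $\mathcal D'_{AP}$, it would be ap. ¶

**Corollary 6.3.** *The operator (0.1) fails (BB) over $X$ if and only if there is a sequence $(u_j)\subset AP(\mathbb R,X^n)$, equivalent to the unit basis of $c_0$, such that each $Lu_j$ is ap and $\|Lu_j\|_\infty\to0$.*

*Proof.* Suppose that (BB) fails. If (i) fails, take the functions $U_j^0x$ from Theorem 4.2, with $0\ne x\in X$. If (ii) fails, take the functions $U_j^0e_j$ from Theorem 5.3. In both cases the finite subsums are bounded and the norms stay away from $0$. By [3], a subsequence has the required properties.

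Conversely, suppose that (BB) holds and that such a sequence exists. Replace $X$ by the closed span of all coordinates of all $u_j(t)$. This space is separable and still satisfies (ii). Let an aperiodic $\Omega$ carry all the data, and write $u_j=U_j^0$. Passing to a subsequence, we may assume $\sum_j\|LU_j\|_\infty<\infty$.

Let $\sigma\in\ell^\infty$. By Lemma 5.1(ii) and Theorem 5.3, there is $V_\sigma\in C(\Omega,X^n)$ with
$$LV_\sigma=\sum_j\sigma_jLU_j,\qquad \pi V_\sigma=0.$$
Applying functionals shows that $V_\sigma$ is unique. By the closed graph theorem, $\sigma\mapsto V_\sigma$ is a bounded operator from $\ell^\infty$ into a separable space.

By Rosenthal's theorem [17], an operator on $\ell^\infty$ whose values at the unit vectors do not tend to $0$ is an isomorphism on a copy of $\ell^\infty$. So the values $U_j-\pi U_j$ of our operator at the unit vectors tend to $0$. Hence the elements $\pi U_j\in\mathcal N\otimes X$ have bounded finite subsums and do not tend to $0$. Then $\mathcal N\ne\{0\}$, and $c_0\subset X$ by [3]. This contradicts (ii). ¶

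## §7. Comparison with Favard's condition

In several classical situations the Main Theorem shows that Favard's condition cannot be weakened at all.

**Proposition 7.1.** *Conditions (S) and (S$_*$) are equivalent in each of the following cases.*

*(a) $\mathcal B_\omega=\{0\}$ for some $\omega$. Then both conditions mean that $\mathcal B_\omega=\{0\}$ for all $\omega$.*

*(b) $\dim\mathcal B_\omega\le1$ for all $\omega$. This includes all scalar equations $u'=a(t)u+f$.*

*(c) The system is $u'=B(t)u+f$ with $n=2$ and $\operatorname{tr}B=0$. This includes Hill's equation $y''+q(t)y=f$, written as a system.*

*Proof.* (a) By Proposition 2.2(b), every element of every $\mathcal B_{\omega'}$ is syndetically null. So (S$_*$) forces all these spaces to vanish, and then (S) holds.

(b) By (a) we may assume that all $\mathcal B_\omega$ have dimension $1$. Let $y\neq0$ be a bounded solution over a regular point. By Lemma 2.1(ii), $0$ is not a limit of translates of $y$. Every limit of translates of $y$ inherits this property. Each $\mathcal B_\omega$ contains such a limit and is spanned by it. So (S) holds.

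(c) By (b) we may assume that $\dim\mathcal B_\omega=2$ for some $\omega$. A fundamental matrix $\Phi$ with $\det\Phi=1$ is then bounded, and so is $\Phi^{-1}$. The resulting bound for $\Phi(t)\Phi(s)^{-1}$ passes to the whole hull and gives (S). ¶

In general, however, (S) is not necessary.

**Example 7.2.** *For every real ap function $a$, the system*

$$u_1'=u_2+f_1,\qquad u_2'=a(t)u_2+f_2 \tag{7.1}$$

*has (BB) over every $X$ with $c_0\not\subset X$. For*

$$a(t):=-\sum_{k=0}^\infty2^{-k/2}\sin(2^{-k}t) \tag{7.2}$$

*it does not satisfy (S).*

*Proof.* Let $y=(y_1,y_2)$ be a syndetically null bounded solution of a homogeneous equation in the hull. Taking real and imaginary parts, we may assume that $y$ is real. Then $y_1'=y_2$ does not change sign, so $y_1$ is monotone. Since $y$ is syndetically null, both limits $y_1(\pm\infty)$ are $0$. Hence $y=0$. So (S$_*$) holds, and the Main Theorem applies.

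Now let $a$ be given by (7.2). Then
$$\int_0^ta=-\sum_k2^{k/2}(1-\cos2^{-k}t),$$
and all terms of this sum are nonnegative. For $|t|\ge2$, keep only the term with $2\le2^{-k}|t|<4$. This gives $\int_0^ta\le-\frac12|t|^{1/2}$. Therefore
$$y_2(t):=\exp\int_0^ta,\qquad y_1(t):=\int_{-\infty}^ty_2$$
define a nonzero bounded solution which tends to $0$ as $t\to-\infty$. So (S) fails. ¶

**Remarks 7.3.** (i) Coefficients like (7.2) are classical; see Conley and Miller [8] and [11], [20]. Nonconstant bounded solutions of $y''=a(t)y'$ with ap $a$ were used by Rossi [18] as a counterexample to the Liouville property.

(ii) For the function (7.2), the solution $y_2$ tends to $0$ at both ends, so it is syndetically null. Hence the second equation of (7.1), taken alone, fails (BB) over $\mathbb K$, although the full system has (BB).

(iii) Adding equations $u_j'=u_j+f_j$ to (7.1) gives systems with (BB) and without (S) in every dimension $n\ge2$. By Proposition 7.1(b), dimension $2$ is the least possible for ordinary systems.

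## §8. Open questions

1. What replaces (S$_*$) for neutral equations, where $\mathcal B_\omega$ may be infinite dimensional?

2. Does Corollary 6.3, taken modulo the ap solutions of the homogeneous equation, hold for arbitrary ap operator coefficients on a Hilbert space?

3. Which elliptic operators on $\mathbb R^d$ with ap coefficients have (BB)?

4. For smooth quasi-periodic coefficients, when can the right side in Theorem 4.2 be chosen smooth on the torus?

5. Is (S) necessary for (BB) for linear Hamiltonian systems of every dimension? For dimension $2$ it is, by Proposition 7.1(c).

## References

[1] B. Basit and H. Günzler, Asymptotic behavior of solutions of systems of neutral and convolution equations, *J. Differential Equations* 149 (1998), 115–142.

[2] B. Basit and H. Günzler, Generalized vector valued almost periodic and ergodic distributions, arXiv:1206.4749.

[3] C. Bessaga and A. Pełczyński, On bases and unconditional convergence of series in Banach spaces, *Studia Math.* 17 (1958), 151–164.

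[4] P. Bohl, Über eine Differentialgleichung der Störungstheorie, *J. Reine Angew. Math.* 131 (1906), 268–321.

[5] H. Bohr and O. Neugebauer, Über lineare Differentialgleichungen mit konstanten Koeffizienten und fastperiodischer rechter Seite, *Nachr. Ges. Wiss. Göttingen* (1926), 8–22.

[6] J. Campos and M. Tarallo, Almost automorphic linear dynamics by Favard theory, *J. Differential Equations* 256 (2014), 1350–1367.

[7] J. P. Clay, Proximity relations in transformation groups, *Trans. Amer. Math. Soc.* 108 (1963), 88–96.

[8] C. C. Conley and R. K. Miller, Asymptotic stability without uniform stability: almost periodic coefficients, *J. Differential Equations* 1 (1965), 333–336.

[9] J. Favard, Sur les équations différentielles linéaires à coefficients presque-périodiques, *Acta Math.* 51 (1928), 31–81.

[10] M. K. Fort, Jr., Points of continuity of semi-continuous functions, *Publ. Math. Debrecen* 2 (1951), 100–102.

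[11] R. A. Johnson, A linear, almost periodic equation with an almost automorphic solution, *Proc. Amer. Math. Soc.* 82 (1981), 199–205.

[12] M. I. Kadets, On the integration of almost periodic functions with values in a Banach space, *Funct. Anal. Appl.* 3 (1969), 228–230.

[13] B. M. Levitan and V. V. Zhikov, *Almost Periodic Functions and Differential Equations*, Cambridge University Press, 1982.

[14] L. H. Loomis, The spectral characterization of a class of almost periodic functions, *Ann. of Math.* 72 (1960), 362–368.

[15] J. Mallet-Paret, Negatively invariant sets of compact maps and an extension of a theorem of Cartwright, *J. Differential Equations* 22 (1976), 331–348.

[16] R. Ortega and M. Tarallo, Almost periodic linear differential equations with non-separated solutions, *J. Funct. Anal.* 237 (2006), 402–426.

[17] H. P. Rosenthal, On relatively disjoint families of measures, with some applications to Banach space theory, *Studia Math.* 37 (1970), 13–36.

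[18] L. Rossi, Liouville type results for periodic and almost periodic linear operators, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 2481–2502.

[19] M. Tarallo, The Favard separation condition as a purely dimensional fact, *J. Dynam. Differential Equations* 25 (2013), 291–304.

[20] V. V. Zhikov and B. M. Levitan, Favard theory, *Russian Math. Surveys* 32:2 (1977), 129–180.
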